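\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{definition}{\begin{defi}\em}{\end{defi}}
\newenvironment{example}{\begin{exam}\em}{\end{exam}}
\newenvironment{remark}{\begin{rema}\em}{\end{rema}}
\newenvironment{proof}{\noindent{\sc Proof: }}{\hfill$\Box$\vspace{1.5ex}\par}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}
\def\kk{\mathbf k}\def\cc{\mathfrak c}
\def\sA{\mathscr A}\def\sB{\mathscr B}\def\sF{\mathscr F}\def\sG{\mathscr G}
\def\sH{\mathscr H}\def\sK{\mathscr K}\def\sL{\mathscr L}\def\sN{\mathscr N}
\def\sO{\mathscr O}\def\sR{\mathscr R}\def\sS{\mathscr S}\def\sW{\mathscr W}
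\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\ssm{\smallsetminus}

\title{\bf\Large Uniqueness of elliptic solution sheaves and\\ local operators in hyperfunction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

On a connected non-compact real analytic manifold of dimension at least two, the solution sheaves of all determined elliptic operators with analytic coefficients are shown to be isomorphic, as sheaves of complex vector spaces, to one another and to the sheaf of real analytic functions. We characterize this common sheaf by properties that involve only the topology of the manifold. It follows that every homeomorphism lifts to an isomorphism of the sheaves of real analytic functions, and also of the sheaves of Sato hyperfunctions. We also prove that, in every dimension, each linear operator on the global real analytic functions is induced by a sheaf morphism. For holomorphic functions of several variables we obtain the same conclusion with morphisms that are linear over a given countable subfield of $\C$.
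\bigskip

\noindent{\it Mathematics Subject Classification} (2020)\,: Primary 32A45, 35A27, 58J05; Secondary 32C35, 35B60, 46F15, 55N30.
\medskip

\noindent{\it Keywords and phrases}\,: Sato hyperfunction, solution sheaf, elliptic operator, unique continuation, local operator, Peetre's theorem.

\section{Introduction}

M.~Sato's theory of hyperfunctions (\cite{Sa}, \cite{SKK}) is obtained from the sheaf $\sO$ of holomorphic functions by operations of sheaf theory. Hyperfunctions are sections of a derived sheaf of $\sO$, and differential operators act on them because they act on $\sO$ as sheaf morphisms. N.~Honda, T.~Izawa and T.~Suwa \cite{HIS} made these objects explicit by means of relative Dolbeault cocycles. In either description, the sheaves are defined without reference to a topology on their spaces of sections. Two basic questions thus arise. How much of a differential equation is retained by its sheaf of solutions? Is every morphism of the sheaves of the theory a differential operator?

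The classical answers are rigidity theorems. J.~Peetre \cite{Pe} proved that every linear endomorphism of the sheaf of $C^\infty$ functions is a differential operator. M.~Kashiwara and T.~Kawai \cite{KK} and Z.~Mebkhout \cite{Me} recovered a holonomic system, over the ring $\mathscr D^\infty$ of operators of infinite order, from its solution complex. R.~Ishimura \cite{I} identified $\mathscr D^\infty$ with the sheaf of {\em continuous} endomorphisms of $\sO$ (see \cite{AB} for the rigid analytic case). F.~Prosmans and J.-P.~Schneiders \cite{PS} recovered every perfect complex of $\mathscr D^\infty$-modules from its solution complex {\em endowed with its topology}.

\

Here we determine what remains of an elliptic equation when the topology is forgotten. Nothing remains but the underlying topological manifold. The results are as follows.
\begin{enumerate}
\item[(1)] Let $M$ be a connected non-compact real analytic manifold of dimension at least two. The solution sheaf of any determined elliptic operator of positive order with analytic coefficients is isomorphic to the sheaf $\sA_M$ of real analytic functions (Theorem \ref{main}). For instance, on $\R^2=\C$ the sheaves of holomorphic, harmonic, biharmonic and real analytic functions are all isomorphic.
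\item[(2)] This sheaf has a purely topological characterization (Theorem \ref{unique}). Every homeomorphism $f:M\to M'$ of such manifolds lifts to an isomorphism $f_*\sA_M\simeq\sA_{M'}$. For the sheaves of hyperfunctions one has $f_*\sB_M\simeq\sB_{M'}$, whatever the dimension and whether or not $M$ is compact (Corollary \ref{hyper}).
\item[(3)] On any connected real analytic manifold, {\em every} linear map $\sA(M)\to\sA(M)$ is induced by an endomorphism of the sheaf $\sB_M$ that preserves $\sA_M$ (Corollary \ref{peetre}). So Peetre's theorem fails in the real analytic category, even when operators of infinite order are admitted.
\item[(4)] For a pseudoconvex domain $X\subset\C^n$ and a countable subfield $\kk\subset\C$, every $\C$-linear map $\sO(X)\to\sO(X)$ is induced by a $\kk$-linear endomorphism of $\sO_X$ (Theorem \ref{scv}).
\end{enumerate}
The morphisms are constructed with the axiom of choice and are not explicit. We do not know whether $\kk$ can be replaced by $\C$ in (4) when $n\ge2$.

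The proof of (1) has two parts. First we show that morphisms into a solution sheaf extend from any subsheaf that is closed under continuation. This generalizes the existence theorem of B.~Malgrange \cite{Ma}, whose duality method we follow. Then we show that every sheaf with unique continuation, of size at most the continuum, can be realized by solutions in such a way that no solution continues farther than prescribed. Several devices are borrowed from other subjects. The passage from countable to arbitrary sheaves is that of Eklof's lemma \cite{Ek}. Independent families are produced by Mycielski's theorem \cite{My}, and the final isomorphism comes from Pe\l czy\'nski's decomposition method \cite{Pl}. The proof of (4) rests on a quantitative form of Bernstein's inequality \cite{Be}, which we derive by comparing two estimates for a determinant, as in the method of interpolation determinants \cite{La}.

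\

Section \ref{secUC} introduces sheaves with unique continuation. The extension theorems and (3) are proved in Section \ref{secext}, and the realization theorem in Section \ref{secemb}. Section \ref{secuniq} deduces (1) and (2). Section \ref{secscv}, which can be read independently, treats several complex variables.

\section{Sheaves with unique continuation}\label{secUC}

Manifolds are connected, of class $C^\infty$ and of positive dimension, and have a countable basis. Until Section \ref{secscv}, sheaves are sheaves of $\C$-vector spaces and morphisms are $\C$-linear. No continuity is required of them.

A {\em ball} in a manifold $M$ is the image of an open Euclidean ball under a chart defined near its closure. We fix a countable basis $\mathcal U$ of balls and a countable dense set $M_0\subset M$. The cardinality of the continuum is denoted by $\cc$.

\subsection{Saturated subsheaves}

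\begin{definition}
A sheaf $\sH$ on $M$ is a {\em UC sheaf} if a section over a connected open set is zero as soon as one of its germs is zero. A subsheaf $\sG$ of a sheaf $\sG'$ is {\em saturated} if $\sG'/\sG$ is a UC sheaf. A {\em saturated embedding} is an injective morphism with saturated image.
\end{definition}

Equivalently, $\sG$ is saturated if every section of $\sG'$ over a connected open set that has one germ in $\sG$ is a section of $\sG$. The following facts are immediate.
\begin{enumerate}
\item[(a)] Subsheaves, direct sums, products, extensions and inverse images of UC sheaves are UC sheaves. In particular, a saturated subsheaf of a saturated subsheaf is saturated.
\item[(b)] Intersections and directed unions of saturated subsheaves are saturated. Thus every subsheaf lies in a smallest saturated one, its {\em saturation}.
\item[(c)] If $\sH$ is a UC sheaf and $N$ is a connected open set, a subspace $V\subset\sH(N)$ generates a constant saturated subsheaf of $\sH|_N$. We denote its stalks by $V_y$.
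\end{enumerate}

The {\em size} $|\sH|$ of a UC sheaf is the least infinite cardinal that bounds the dimensions of its stalks. Since $\sH(B)\to\sH_x$ is injective for every ball $B\ni x$, it is also the least infinite cardinal $\kappa$ such that $\sH$ is generated by at most $\kappa$ sections on balls. We call $\sH$ {\em countable} if $|\sH|=\aleph_0$.

\begin{lemma}\label{size}
In a UC sheaf $\sH$, the saturation of a subsheaf $\sG$ has size $|\sG|$.
\end{lemma}
\begin{proof}
For $B\in\mathcal U$ and $x\in B\cap M_0$, the sections $s\in\sH(B)$ with $s_x\in\sG_x$ form a space of dimension at most $|\sG|$. These spaces generate a subsheaf $\sG^{(1)}\supset\sG$ of size $|\sG|$. Repeating the construction, we get $\sG^{(1)}\subset\sG^{(2)}\subset\cdots$. For any section of $\sH$, the set of points at which it belongs to $\bigcup_j\sG^{(j)}$ is open and closed in its domain. Hence this union is saturated.
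\end{proof}

\subsection{Relative injectivity}

\begin{definition}
{\bf 1.} A sheaf $\sS$ is {\em relatively injective} if, whenever $\sG$ is saturated in $\sG'$, every morphism $\sG\to\sS$ extends to $\sG'$.

\noindent{\bf 2.} A sheaf $\sS$ is {\em universal} if every UC sheaf of size at most $\cc$ has a saturated embedding into $\sS$.
\end{definition}

The first condition means that $\Ext^1(\sH,\sS)=0$ for all UC sheaves $\sH$. It is preserved by products. A relatively injective saturated subsheaf is a direct summand, as its identity morphism extends.

\begin{lemma}\label{zorn}
To prove that $\sS$ is relatively injective, it suffices to treat the case where $\sG'/\sG$ is countable.
\end{lemma}
\begin{proof}
By (b) and Zorn's lemma, a morphism $\sG\to\sS$ has a maximal extension to a saturated subsheaf $\sG_1\subset\sG'$. If $\sG_1\ne\sG'$, let $\sG_2/\sG_1$ be the saturation in $\sG'/\sG_1$ of the subsheaf generated by one non-zero section. It is countable by Lemma \ref{size}. So the morphism extends to $\sG_2$, a contradiction.
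\end{proof}

\paragraph{Presentations\,:}
Suppose that $\sH=\sG'/\sG$ is a countable UC sheaf and let $T:\sG\to\sS$ be a morphism. Choose balls $U_k$, $k\ge1$, and sections $e_k$ of $\sG'$ defined near $\overline U_k$ whose restrictions to the $U_k$ generate $\sH$. Set
\[
\sF=\bigoplus_k\C_{U_k},\qquad\sK=\operatorname{Ker}(\sF\to\sH),\qquad b:\sK\to\sS,\quad b(a)=T\Big(\sum a_ke_k\Big).
\]
Then $T$ extends to $\sG'$ if and only if $b$ extends to $\sF$.

We regard $\sF_y$ as the space of finite sequences $a=(a_k)$ with $a_k=0$ for $y\notin U_k$, and $\C^k$ as the space of sequences with $a_j=0$ for $j>k$. For every $k$ and $x\in M$, there are a connected neighborhood $N$ of $x$, a subspace $R\subset\C^k$ and a linear map $\beta:R\to\sS(N)$ such that, for all $y\in N$,
\begin{equation}\label{pres}
\sK_y\cap\C^k=R\cap\sF_y,\qquad b(a)=\beta(a)_y\quad\text{for}\ \ a\in R\cap\sF_y.
\end{equation}
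Indeed, let $J=\{\,j\le k\mid x\in\overline U_j\,\}$. Take $N$ so small that the $e_j$, $j\in J$, are defined on it and that it misses the other $U_j$, $j\le k$. Let $R$ consist of those $a\in\C^J$ for which $\sum a_je_j$ belongs to $\sG$ at $x$. By saturation, this is equivalent to the same condition at any other point of $N$, and we may set $\beta(a)=T(\sum a_je_j)$.

\section{Extension of morphisms}\label{secext}

\subsection{Elliptic equations with coefficients in a sheaf}\label{ssell}

Let $P$ be an elliptic differential operator of order $m\ge1$ from a vector bundle $E$ on $M$ to a bundle $E'$ of the same positive rank. We denote by $Q$ its transpose, which acts between the dual bundles twisted by densities. The sheaves of solutions of $Pu=0$ and $Qu=0$ are denoted by $\sS_P$ and $\sS_Q$.

\begin{definition}
The operator $P$ is {\em admissible} if $\sS_P$ and $\sS_Q$ are UC sheaves.
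\end{definition}

Elliptic operators with analytic coefficients are admissible, as their solutions are analytic. So is the Laplacian of any $C^\infty$ Riemannian metric (\cite{Ar}). Let $\sW^r$ denote the sheaf of sections, of the relevant bundle, that are locally of Sobolev class $W^{r,2}$.

\begin{proposition}\label{surj}
Let $M$ be non-compact, $P$ admissible and $\sH$ a countable UC sheaf. Then
\[
P:\Hom(\sH,\sW^0)\longrightarrow\Hom(\sH,\sW^{-m})
\]
is a continuous surjection of separable Fr\'echet spaces, for the topologies described below.
\end{proposition}

\paragraph{Test sections\,:}
Choose sections $e_j$ of $\sH$ near closed balls $\overline U_j$ whose restrictions to the $U_j$ generate $\sH$. Let $Z^k_x\subset\sH_x$ be spanned by the germs of those $e_j$, $j\le k$, for which $x\in\overline U_j$. Every point $x$ lies in a ball $N$ carrying a finite dimensional space $V\subset\sH(N)$ with
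\begin{equation}\label{usc}
V_x=Z^k_x,\qquad Z^k_y\subset V_y\quad\text{for}\ \ y\in N.
\end{equation}
Call a family of subspaces $Z_x\subset\sH_x$ {\em bounded} if it vanishes outside a compact set and is locally contained in the span of finitely many sections. By compactness, every bounded family is contained in some $Z^k$.

For $r=0,m$, let $D^r=\Gamma_c(M;\sH\otimes\sW^r)$, with bundles chosen so that $Q$ maps $D^m$ to $D^0$. For a section $\mu$ of $\sH\otimes\sW^r$, let $\langle\mu\rangle_x$ be the smallest subspace $S\subset\sH_x$ with $\mu_x\in S\otimes\sW^r_x$. Then $D^r$ is the union of the spaces
\[
D^r_k=\{\,\mu\in D^r\mid\langle\mu\rangle_x\subset Z^k_x\ \text{for all}\ x\,\}.
\]
On a ball as in \eqref{usc}, an element of $D^r_k$ is a Sobolev section with values in $V$. A finite covering by such balls and a partition of unity define a Hilbert norm $\|\ \|_r$ on $D^r_k$. Other choices give equivalent norms, since two finite dimensional spaces of sections lie locally in a third one. By \eqref{usc}, $D^r_k$ is complete, and it is a closed subspace of $D^r_{k+1}$.

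The formula $\langle u,s\otimes\varphi\rangle=\langle u(s),\varphi\rangle$ identifies $\Hom(\sH,\sW^{-r})$ with the space of linear forms on $D^r$ that are continuous on every $D^r_k$. This is a separable Fr\'echet space. By repeated use of the Hahn--Banach theorem, it maps onto the dual of each $D^r_k$. Hence its dual is $D^r$, and the bounded sets of this dual are the bounded subsets of the spaces $D^r_k$. The transpose of $P$ is $Q:D^m\to D^0$.

\paragraph{Homogeneous solutions\,:}
Let $\sH'$ be any UC sheaf and $\mu$ a section of $\sH'\otimes\sW^m$ with $Q\mu=0$. Locally $\mu=\sum s_i\otimes\varphi_i$, where the $s_i$ are linearly independent and the $\varphi_i$ are linearly independent sections of $\sS_Q$. By unique continuation, both families are independent at every nearby point. Hence
\begin{equation}\label{const}
\text{the spaces }\langle\mu\rangle_y\text{ form a locally constant subsheaf of }\sH'\text{ of finite rank.}
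\end{equation}
In particular, if $\mu$ vanishes near one point of a connected open set, it vanishes on that set.

\begin{lemma}\label{hull}
For every $k$ there is an $l$ such that $\mu\in D^m$ and $Q\mu\in D^0_k$ imply $\mu\in D^m_l$.
\end{lemma}
\begin{proof}
Let $Z_x$ be the sum of $Z^k_x$ and of the spaces $\langle\mu\rangle_x$ for all such $\mu$. We have to show that the family $Z$ is bounded.

Let $\hat K$ be the union of $K=\bigcup_{j\le k}\overline U_j$ and the relatively compact components of $M\ssm K$. It is compact, so $\hat K\ne M$. On each remaining component, every $\mu$ as above is a homogeneous solution that vanishes on a non-empty open subset. Thus $Z$ vanishes outside $\hat K$.

Let $N$ and $V$ be as in \eqref{usc}, and let $\sH'$ be the quotient of $\sH|_N$ by the constant subsheaf $V$. It is a UC sheaf, and the image of each $\mu$ in $\sH'\otimes\sW^m$ is annihilated by $Q$. As $N$ is simply connected, \eqref{const} shows that the spaces $(Z_y+V_y)/V_y$ form a constant subsheaf of $\sH'$. Therefore the set of points at which $Z$ is finite dimensional is open and closed in $M$. It contains $M\ssm\hat K$, so it is all of $M$. The constant subsheaf above then has finite rank. Lifting a basis of it to sections of $\sH$ near $x$, we see that $Z$ is bounded.
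\end{proof}

\noindent{\sc Proof of Proposition \ref{surj}: }
A continuous linear map of Fr\'echet spaces is surjective if the inverse image of every bounded set under its transpose is bounded (\cite[26.1]{MV}). By Lemma \ref{hull}, it suffices to show that $\|\mu\|_m\le C_l\|Q\mu\|_0$ on $D^m_l$. The interior elliptic estimate on the balls \eqref{usc} gives
\[
\|\mu\|_m\le C(\|Q\mu\|_0+\|\mu\|_{m-1}).
\]
The operator $Q$ is injective on $D^m$, by \eqref{const} and the non-compactness of $M$. By Rellich's theorem, the last term can therefore be dropped.\hfill$\Box$

\subsection{Solution sheaves}

\begin{theorem}\label{extP}
If $M$ is non-compact and $P$ is admissible, then $\sS_P$ is relatively injective.
\end{theorem}
\begin{proof}
By Lemma \ref{zorn}, we have to extend a morphism $b:\sK\to\sS_P$ satisfying \eqref{pres} to $\sF$. We first extend it with measurable values.

Define $u_k(y)\in E_y$ for $y\in U_k$ by induction on $k$. If there is an $a\in\sK_y\cap\C^k$ with $a_k=1$, set
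\[
u_k(y)=b(a)(y)-\sum_{j<k}a_ju_j(y).
\]
Otherwise set $u_k(y)=0$. By induction, this does not depend on the choice of $a$, and $\sum a_ju_j(y)=b(a)(y)$ for all $a\in\sK_y$. By \eqref{pres}, every point of $\overline U_k$ has a neighborhood that splits into finitely many Borel sets, on each of which the same $a$ and the same smooth section $\beta(a)$ can be used. Hence $u_k$ is bounded and measurable, and the $u_k$ define a morphism $u:\sF\to\sW^0$ extending $b$.

The morphism $Pu$ vanishes on $\sK$, so it is defined on $\sH=\sF/\sK$. By Proposition \ref{surj}, there is a $v:\sH\to\sW^0$ with $Pv=Pu$. Then $u-v$ extends $b$ and takes its values in $\sS_P$.
\end{proof}

\subsection{Real analytic functions}

\begin{theorem}\label{extA}
For any real analytic manifold $M$, the sheaf $\sA_M$ is relatively injective.
\end{theorem}
\begin{proof}
Choose an analytic Riemannian metric on $M$ (\cite{Gr}). Let $\Delta$ be the Laplacian of $M\times\R$ and $p:M\times\R\to M$ the projection. By the Cauchy--Kowalevski theorem, a germ $h\in\sA_M$ has a unique harmonic extension $\tilde h(x,t)$ with $\partial_t\tilde h(x,0)=0$.

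Let $b:\sK\to\sA_M$ satisfy \eqref{pres}. The spaces $\beta(R)$ are finite dimensional and $\overline U_k$ is compact. Hence there is an $\varepsilon_k>0$ such that, for all $y\in U_k$ and $a\in\sK_y\cap\C^k$, the harmonic extension of $b(a)$ exists near $\{y\}\times(-\varepsilon_k,\varepsilon_k)$. Set
\[
\tilde\sF=\bigoplus_k\C_{U_k\times(-\varepsilon_k,\varepsilon_k)}\subset p^{-1}\sF,\qquad\tilde\sK=\tilde\sF\cap p^{-1}\sK.
\]
If $0\ne a\in\tilde\sK_{(y,t)}$ and $k$ is the largest index with $a_k\ne0$, then $y\in U_k$ and $|t|<\varepsilon_k$. So we may define $\tilde b(a)$ as the germ at $(y,t)$ of the harmonic extension of $b(a)$. By the uniqueness of continuation along $\{y\}\times\R$, this gives a morphism $\tilde b:\tilde\sK\to\sS_\Delta$.

The quotient $\tilde\sF/\tilde\sK$ is a subsheaf of the UC sheaf $p^{-1}\sH$. By Theorem \ref{extP}, $\tilde b$ extends to $\tilde\sF$. Restricting the resulting harmonic functions to $t=0$, we obtain an extension $\sF\to\sA_M$ of $b$.
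\end{proof}

\begin{corollary}\label{peetre}
Every linear map $\tau:\sA(M)\to\sA(M)$ is induced by an endomorphism of $\sA_M$. The latter extends to an endomorphism of the sheaf $\sB_M$ of hyperfunctions, which decreases supports and analytic singular supports.
\end{corollary}
\begin{proof}
By (c), $\sA(M)$ generates a constant saturated subsheaf of $\sA_M$. The map $\tau$ defines a morphism from this subsheaf to $\sA_M$, which extends by Theorem \ref{extA}. Since $\sB_M$ is flabby, it is an injective sheaf of vector spaces (cf.~\cite{KS}). This gives the second assertion.
\end{proof}

\begin{example}
On $\R^n$ there is an endomorphism of $\sA$ that annihilates all polynomials but not $e^{x_1}$. It is not a differential operator, even of infinite order, because such an operator is determined by its action on polynomials.
\end{example}

\section{Embedding of sheaves into a solution sheaf}\label{secemb}

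In this section $M$ is non-compact of dimension $n\ge2$, $P$ is admissible and $\sS=\sS_P$. Our aim is to prove that $\sS$ is universal.

\subsection{Solutions with prescribed singularities}

For $y\in M$, let $j_y:M\ssm\{y\}\to M$ be the inclusion. The quotient of $j_{y*}j_y^{-1}\sS$ by $\sS$ is supported at $y$. We denote its stalk by $\Sigma_y$.

\begin{lemma}\label{infdim}
The space $\Sigma_y$ is infinite dimensional, and so is $\sS(D)$ for every ball $D$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ and $\mathcal P'$ be the spaces of distribution sections of $E$ and $E'$ supported at $y$. By ellipticity, $P$ raises the order of a non-zero element of $\mathcal P$ by exactly $m$. Since $n\ge2$, a count of dimensions shows that $\mathcal P'/P\mathcal P$ is infinite dimensional. Each $\gamma\in\mathcal P'$ equals $Pu$ near $y$ for some distribution $u$. If $u$ agrees off $y$ with a germ of $\sS$, then $\gamma\in P\mathcal P$. This proves the first assertion.

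By Theorem \ref{extP}, $\Ext^1(\C_M,\sS)=0$, so $\sS(M\ssm\{y\})$ maps onto $\Sigma_y$. As $M\ssm\{y\}$ is connected, this space embeds into $\sS(D)$ for $y\notin D$.
\end{proof}

For a UC sheaf $\sN$ and a ball $B\ni x$, we regard $\sN(B)$ as a subspace of $\sN_x$.

\begin{lemma}\label{sing}
Let $\sN$ be a countable UC sheaf, $B$ a ball, $x\in B$ and $v\in\sN_x$.

\noindent{\bf 1.} If $v\ne0$, the germs $\psi(v)$, $\psi\in\Hom(\sN,\sS)$, span an infinite dimensional subspace of $\sS_x$.

\noindent{\bf 2.} If $v\notin\sN(B)$, they span an infinite dimensional subspace of $\sS_x/\sS(B)$.
\end{lemma}
\begin{proof}
Let $D\subset B$ be a ball around $x$ on which $v$ is defined.

{\bf 1.} Let $D'\subset D$ be a smaller concentric closed ball. We use the notation of Subsection \ref{ssell} for $\sH=\sN$. Suppose that an $L^2$ section $\varphi$ supported in $D'$ annihilates all the $\psi(v)$. Then $v\otimes\varphi$ annihilates the kernel of the surjection in Proposition \ref{surj}. Hence $v\otimes\varphi=Q\mu$ for some $\mu\in D^m$.

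The set $M\ssm D'$ is connected and not relatively compact, so $\mu$ vanishes there by \eqref{const}. Apply \eqref{const} once more, on $D$, to the quotient of $\sN$ by the constant subsheaf $\C v$. We find that $\mu=v\otimes\mu_0$, where $\mu_0$ is supported in $D'$ and $Q\mu_0=\varphi$. Thus $\varphi$ annihilates $\sS(D)$. By the Hahn--Banach theorem, the closure of the set of the $\psi(v)$ in $L^2(D')$ contains $\sS(D)$. The assertion follows from Lemma \ref{infdim}.

{\bf 2.} Let $\sN'$ be the quotient of $\sN\oplus\C_B$ by $\C_D$, embedded by $1\mapsto(v,-1)$. Let $\sN''$ be the quotient of $\sN'$ by the saturation of the zero subsheaf. It is a UC sheaf, equipped with a morphism $\iota:\sN\to\sN''$ and a section $e\in\sN''(B)$ that extends $\iota(v)$. If $\psi(v)\in\sS(B)$, then $\psi$ factors through $\sN'$. Since $\sS$ is a UC sheaf, it factors through $\sN''$ as well.

Suppose that $\iota$ annihilates a germ $v'\ne0$. Then $\psi(v)\in\sS(B)$ implies $\psi(v')=0$, and the assertion follows from part 1 applied to $v'$.

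Suppose that $\iota$ is injective. Since $v\notin\sN(B)$, there is a point $y\in B$ with $e_y\notin\sN_y$. Take a linear form $\ell$ on $\sN''_y$ with $\ell(\sN_y)=0$ and $\ell(e_y)=1$. For $\gamma\in\Sigma_y$, the map $s\mapsto\ell(s_y)\gamma$ is a morphism from $\sN''$ to the skyscraper sheaf $\Sigma_y$. As $\Ext^1(\sN'',\sS)=0$, it lifts to a morphism
\[
\psi_\gamma:\sN''\longrightarrow j_{y*}j_y^{-1}\sS,
\]
which maps $\sN$ into $\sS$. The germ $\psi_\gamma(v)$ continues to the solution $\psi_\gamma(e)$ on the connected set $B\ssm\{y\}$, with singularity $\gamma$ at $y$. Hence linearly independent elements $\gamma$ give germs that are independent modulo $\sS(B)$.
\end{proof}

\subsection{Generic morphisms}

For a countable UC sheaf $\sN$, the space $\Hom(\sN,\sS)$ is the kernel of the map in Proposition \ref{surj}. So it is a separable Fr\'echet space.

\begin{proposition}\label{generic}
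The saturated embeddings form a comeager subset of $\Hom(\sN,\sS)$.
\end{proposition}
\begin{proof}
For each $x\in M_0$, write $\sN_x$ as an increasing union of a sequence of finite dimensional spaces. For such a space $V$ and a ball $B\in\mathcal U$ containing $x$, consider the following conditions on $\psi$\,:
\begin{enumerate}
\item[(i)] $\psi$ is injective on $V$.
\item[(ii)] If $v\in V$ and $\psi(v)$ extends to a solution near $\overline B$, then $v\in\sN(B)$.
\end{enumerate}
There are countably many conditions, and together they imply that $\psi$ is a saturated embedding. Indeed, (i) shows that the kernel of $\psi$ vanishes on $M_0$, hence everywhere. By (ii), the open set on which a given solution belongs to $\psi(\sN)$ is closed in its domain.

The morphisms violating (ii) form an $F_\sigma$ set. To see this, write $V\ssm\sN(B)$ as a countable union of compact sets $L$, and let $B_i$ be balls shrinking to $\overline B$. The set of those $\psi$ for which some $\psi(v)$, $v\in L$, extends to a solution on $B_i$ of $L^2$ norm at most $i'$ is closed, by weak compactness. Our set is the union of these sets over $L$, $i$ and $i'\in\N$.

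Next we show that (ii) holds on a dense set. Each $\psi$ induces a linear map
\[
\bar\psi:V'=V/(V\cap\sN(B))\longrightarrow\sS_x/\sS(B),
\]
and (ii) holds if $\bar\psi$ is injective. We use an argument familiar from the study of locally linearly dependent operators (cf.~\cite{Am}). Choose $\psi_1$ with $\bar\psi_1$ of maximal rank. If $\bar\psi_1(v)=0$ with $v\ne0$, Lemma \ref{sing}.\,2 gives a $\psi$ with $\bar\psi(v)\notin\bar\psi_1(V')$. Then $\bar\psi_1+t\bar\psi$ has larger rank for generic $t$, a contradiction. So $\bar\psi_1$ is injective. For any $\psi_0$, the map $\bar\psi_0+t\bar\psi_1$ is then injective for all but finitely many $t$, which proves the density.

Condition (i) is open. It holds on a dense set by the same argument, with Lemma \ref{sing}.\,1.
\end{proof}

\begin{corollary}\label{many}
For a countable UC sheaf $\sN$, the direct sum of $\cc$ copies of $\sN$ has a saturated embedding into $\sS$.
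\end{corollary}
\begin{proof}
Mycielski's theorem states the following (\cite{My}, \cite[19.1]{Ke}). If $Y$ is a non-empty perfect Polish space and $R_r\subset Y^r$ is comeager for each $r\ge1$, there is a Cantor set $C\subset Y$ such that every $r$-tuple of distinct points of $C$ lies in $R_r$.

We may assume that $\sN\ne0$. Then $Y=\Hom(\sN,\sS)$ is non-zero by Lemma \ref{sing}. Let $R_r$ be the set of saturated embeddings in $Y^r=\Hom(\sN^r,\sS)$, which is comeager by Proposition \ref{generic}. The morphism $\bigoplus_C\sN\to\sS$ is a saturated embedding on each finite partial sum, hence on the whole sum by (b).
\end{proof}

\subsection{Universality}

\begin{theorem}\label{univ}
The sheaf $\sS_P$ is universal.
\end{theorem}
\begin{proof}
Let $\sH$ be a UC sheaf generated by sections $s_\alpha$, $\alpha<\cc$. Let $\sH_\alpha$ be the saturation of the subsheaf generated by the $s_\beta$, $\beta<\alpha$. By Lemma \ref{size}, $|\sH_\alpha|<\cc$ and $\sN=\sH_{\alpha+1}/\sH_\alpha$ is countable. We construct compatible saturated embeddings $\phi_\alpha:\sH_\alpha\to\sS$ by transfinite induction. At limit ordinals, and at the end, we take unions and use (b).

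Suppose that $\phi_\alpha$ is given. By Theorem \ref{extP}, it extends to a morphism $\phi':\sH_{\alpha+1}\to\sS$. By Corollary \ref{many}, there are embeddings $\psi_t:\sN\to\sS$, $t<\cc$, whose images $\sR_t$ have a direct sum $\sR$ that is saturated in $\sS$. We shall correct $\phi'$ by one of the $\psi_t$.

The saturation of the image of $\phi'$ in $\sS/\sR$ has size less than $\cc$. Choose a subsheaf $\sL_0\subset\sS$ of size less than $\cc$ that contains $\phi'(\sH_{\alpha+1})$ and maps onto this saturation. Then $\sL_0+\sR$ is saturated in $\sS$. A section of $\sR$ on a ball lies in a finite sum of the $\sR_t$. Hence $\sL_0\cap\sR\subset\bigoplus_{t\in I}\sR_t$ for a set $I$ of cardinality less than $\cc$. With $\sL=\sL_0+\bigoplus_{t\in I}\sR_t$, we have
\[
\sL_0+\sR=\sL\oplus\bigoplus_{t\notin I}\sR_t.
\]
Fix $t\notin I$. The displayed formula shows that $\sL\oplus\sR_t$ is saturated in $\sS$. Let $\pi:\sH_{\alpha+1}\to\sN$ be the projection and set
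\[
\phi_{\alpha+1}=\phi'+\psi_t\circ\pi:\sH_{\alpha+1}\longrightarrow\sL\oplus\sR_t.
\]
This morphism extends $\phi_\alpha$. Its second component is surjective with kernel $\sH_\alpha$. So it is injective, and its cokernel is $\sL/\phi_\alpha(\sH_\alpha)$. The latter is a subsheaf of the UC sheaf $\sS/\phi_\alpha(\sH_\alpha)$. By (a), $\phi_{\alpha+1}$ is a saturated embedding into $\sS$.
\end{proof}

\section{The uniqueness theorem}\label{secuniq}

\subsection{Solution sheaves and real analytic functions}

\begin{theorem}\label{unique}
On a given manifold, any two relatively injective universal UC sheaves of size at most $\cc$ are isomorphic.
\end{theorem}
\begin{proof}
Let $\sS$ and $\sS'$ be two such sheaves. The countable product $\sS^\N$ is a relatively injective UC sheaf of size at most $\cc$. It has a saturated embedding into $\sS$, so $\sS\simeq\sS^\N\oplus\sR$ for some sheaf $\sR$. Hence
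\[
\sS\oplus\sS\simeq\sS\oplus\sS^\N\oplus\sR\simeq\sS^\N\oplus\sR\simeq\sS.
\]
In the same way $\sS$ is a direct summand of $\sS'$, say $\sS'\simeq\sS\oplus\sR'$. Then
\[
\sS\oplus\sS'\simeq\sS\oplus\sS\oplus\sR'\simeq\sS\oplus\sR'\simeq\sS'.
\]
By symmetry, $\sS\oplus\sS'\simeq\sS$.
\end{proof}

\begin{theorem}\label{main}
Let $f:M\to M'$ be a homeomorphism of non-compact manifolds of dimension at least two. Let $\sS$ be either the solution sheaf of an admissible elliptic operator on $M$ or the sheaf of analytic functions of a real analytic structure on $M$. Let $\sS'$ be a sheaf of either kind on $M'$. Then
\[
f_*\sS\simeq\sS'
\]
as sheaves of $\C$-vector spaces.
\end{theorem}
\begin{proof}
Both are UC sheaves of size at most $\cc$, and they are relatively injective by Theorems \ref{extP} and \ref{extA}. Solution sheaves are universal by Theorem \ref{univ}. The sheaf $\sA_M$ contains the solution sheaf of the Laplacian $\Delta$ of an analytic metric. This subsheaf is saturated, since $\Delta$ embeds the quotient into $\sA_M$. So $\sA_M$ is universal too. All these properties are preserved by homeomorphisms, and Theorem \ref{unique} applies.
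\end{proof}

\begin{example}
The solution sheaf of an admissible operator determines neither its order, nor the rank of its bundle, nor its complex characteristic variety. For an open Riemann surface $X$ we have $\sO_X\simeq\sO_X^2\simeq\sA_X$. Every homeomorphism $f:X\to X'$ of open Riemann surfaces lifts to an isomorphism $f_*\sO_X\simeq\sO_{X'}$. By the relative Dolbeault theorem (cf.~\cite{HIS}), it induces isomorphisms
\[
H^{0,1}_{\bar\vartheta}(V,V\ssm S)\simeq H^{0,1}_{\bar\vartheta}(f(V),f(V)\ssm f(S))
\]
for all open sets $V$ and closed sets $S$, compatible with restrictions.
\end{example}

\subsection{Hy\-per\-functions}

\begin{corollary}\label{hyper}
For every homeomorphism $f:M\to M'$ of real analytic manifolds, there is an isomorphism $f_*\sB_M\simeq\sB_{M'}$ of sheaves of $\C$-vector spaces.
\end{corollary}
\begin{proof}
Let $\Delta$ be the Laplacian of $M\times\R$ for an analytic product metric. The sequence
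\[
0\longrightarrow\sS_\Delta\longrightarrow\sB_{M\times\R}\overset{\Delta}{\longrightarrow}\sB_{M\times\R}\longrightarrow0
\]
is a flabby resolution (\cite{SKK}). Identify $M$ with the non-characteristic hypersurface $t=0$. By the division theorem (\cite{KoK}), a hyperfunction supported in $M$ is uniquely of the form $\Delta v+u_0(x)\delta(t)+u_1(x)\delta'(t)$, with $v$ supported in $M$ and $u_0,u_1\in\sB_M$. Thus the derived sheaf $\sH^1_M(\sS_\Delta)$ is isomorphic to $\sB_M^2$. Applying Theorem \ref{main} to $f\times\mathrm{id}_\R$, we obtain $(f_*\sB_M)^2\simeq\sB_{M'}^2$.

Injective modules with isomorphic squares are isomorphic (\cite{Go}). The same holds for injective sheaves, because the Gabriel--Popescu embedding into a category of modules is fully faithful and preserves injective objects. Since $f_*\sB_M$ and $\sB_{M'}$ are injective, the corollary follows.
\end{proof}

\begin{remark}
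For a complex manifold $X$ of dimension at least two, $\sO_X$ is not relatively injective. Indeed, $\Ext^1(\C_U,\sO_X)=H^1(U;\sO_X)$ is non-zero for some open sets $U$. So $\sO_X$ is not isomorphic to the sheaves above, and its endomorphisms require a different method.
\end{remark}

\section{Holomorphic functions of several variables}\label{secscv}

We fix a countable subfield $\kk\subset\C$ and prove the following result.

\begin{theorem}\label{scv}
Let $X\subset\C^n$ be a connected pseudoconvex open set. Every $\C$-linear map $\tau:\sO(X)\to\sO(X)$ is induced by a $\kk$-linear endomorphism of the sheaf $\sO_X$.
\end{theorem}

Polydiscs are assumed to be bounded. For a polydisc $U$, we denote by $U^\delta$ the concentric polydisc whose radii are smaller by $\delta$. Note that $V\subset U$ implies $V^\delta\subset U^\delta$.

\subsection{Chains of invariant subspaces}

Let $U_1,\dots,U_r$ be polydiscs in $\C^n$, which may overlap, and let $K_i\subset U_i$ be non-empty compact sets. Set $\sO(U)=\bigoplus\sO(U_i)$ and $C(K)=\bigoplus C(K_i)$. A complex subspace of $\sO(U)$ is {\em invariant} if it is stable under the operators $z_\nu$ and $\partial/\partial z_\nu$, acting on all components at once.

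\begin{proposition}\label{chain}
For a decreasing sequence of invariant subspaces $M_l\subset\sO(U)$, the closures of the $M_l$ in $C(K)$ are eventually constant.
\end{proposition}

Choose $\varepsilon\in(0,1)$ with $K_i\subset U_i^{10\varepsilon}$ for all $i$. Let $\Delta_t$ be the closed polydisc of radius $t$ around $0$ in $\C^{2n}$. Let $N$ be a positive integer and set $d=N^n$. For $w=(a,\zeta)\in\C^n\times\C^n$, define
\[
(T_wf)(z)=e^{N\zeta\cdot z}f(z+a).
\]
For $w'=(a',\zeta')$ we have
\begin{equation}\label{weyl}
T_wT_{w'}=e^{N\zeta'\cdot a}\,T_{w+w'}.
\end{equation}
Below, $C$ denotes constants greater than $1$ that depend only on $n$, $\varepsilon$ and the $U_i$.

\begin{lemma}\label{minor}
Let $f\in\sO(U)$ and let $\lambda$ be a continuous linear form on $C(K)$ with $\lambda(f)=1$. Then the kernel $\Phi(w,w')=\lambda(T_wT_{w'}f)$ on $\Delta_{2\varepsilon}\times\Delta_{2\varepsilon}$ has a $d\times d$ minor of modulus at least $C^{-Nd}$.
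\end{lemma}
\begin{proof}
Suppose that all $d\times d$ minors have modulus less than $\theta^d$. We show that $\theta\ge C^{-N}$.

Let $m_j$ be the largest modulus of a $j\times j$ minor with rows in $\Delta_\varepsilon$ and columns in $\Delta_{2\varepsilon}$, and set $m_0=1$. There is a $j<d$ with $m_j>0$ and $m_{j+1}\le\theta m_j$. Let $w_1,\dots,w_j$ be the rows of a minor of modulus $m_j$. By Cramer's rule, there are coefficients $x_i(w)$ of modulus at most $1$ with
\begin{equation}\label{rows}
\Big|\Phi(w,w')-\sum_ix_i(w)\Phi(w_i,w')\Big|\le\frac{m_{j+1}}{m_j}\le\theta\qquad(w\in\Delta_\varepsilon,\ w'\in\Delta_{2\varepsilon}).
\end{equation}
Exchanging rows and columns, we find $j'<d$, points $w'_1,\dots,w'_{j'}\in\Delta_\varepsilon$ and coefficients $y_k(w')$ of modulus at most $1$ with
\begin{equation}\label{cols}
\Big|\Phi(w,w')-\sum_ky_k(w')\Phi(w,w'_k)\Big|\le\theta\qquad(w\in\Delta_{2\varepsilon},\ w'\in\Delta_\varepsilon).
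\end{equation}

Let $\Gamma$ be the set of points $\gamma=(a_\gamma,\zeta_\gamma)\in\C^{2n}$ each of whose coordinates is $\varepsilon/2$ times an $N$-th root of unity. It has $d^2>jj'$ elements. Hence there is an operator $R=\sum_{\gamma\in\Gamma}c_\gamma T_\gamma$, with $\max|c_\gamma|=1$, such that $\lambda(T_{w_i}RT_{w'_k}f)=0$ for all $i$ and $k$.

By \eqref{weyl}, $\lambda(T_wRT_{w'}f)$ is a combination of the values $\Phi(w,\gamma+w')$ with coefficients independent of $w$. It is also a combination of the values $\Phi(w+\gamma,w')$ with coefficients independent of $w'$. In both cases the coefficients have total modulus at most $C^N$. Applying \eqref{rows} and then \eqref{cols}, we obtain
\[
|\lambda(T_wRT_{w'}f)|\le C^N\theta\qquad(w,w'\in\Delta_\varepsilon).
\]

Choose $\gamma_0=(a_0,\zeta_0)\in\Gamma$ with $|c_{\gamma_0}|=1$, and put $w'=-\gamma_0-w$ for $w=(a,\zeta)\in\Delta_{\varepsilon/2}$. By \eqref{weyl}, the last inequality gives
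\[
\Big|\sum_\gamma c'_\gamma\,e^{N(\zeta_\gamma\cdot a-a_\gamma\cdot\zeta)}\Big|\le C^N\theta,\qquad c'_\gamma=c_\gamma\,e^{-N\zeta_0\cdot a_\gamma}\lambda(T_{\gamma-\gamma_0}f).
\]
Apply Cauchy's inequality to the coefficient of $a^\alpha\zeta^\beta$, where all entries of $\alpha$ and $\beta$ are less than $N$. As $\alpha!\,\beta!\le N^{|\alpha|+|\beta|}$, we get $|\sum_\gamma c'_\gamma\zeta_\gamma^\alpha a_\gamma^\beta|\le C^N\theta$. Discrete Fourier inversion on $\Gamma$ yields $|c'_\gamma|\le C^N\theta$ for all $\gamma$. On the other hand $|c'_{\gamma_0}|\ge C^{-N}$, because $\lambda(f)=1$. Hence $\theta\ge C^{-N}$.
\end{proof}

\noindent{\sc Proof of Proposition \ref{chain}: }
Suppose that the closures decrease strictly at least $L$ times. After renumbering, there are $f_l\in M_l$ and continuous linear forms $\lambda_l$ on $C(K)$, $1\le l\le L$, with $\lambda_l(f_l)=1$ and $\lambda_l(M_{l+1})=0$. By Taylor's formula, $T_wf_l$ lies in the closure of $M_l$ for $w\in\Delta_{4\varepsilon}$.

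For each $l$, take the $d$ forms $\lambda_l\circ T_w$ and the $d$ functions $T_{w'}f_l$ that give the minor in Lemma \ref{minor}. Pairing all these forms with all these functions, we obtain a block triangular matrix $\Xi$ of size $D=Ld$. Hence
\[
|\det\Xi|\ge C^{-ND}.
\]

We now bound the determinant from above. Expand the functions $T_{w'}f_l$ in Taylor series on the polydiscs $U_i^{3\varepsilon}$, using monomials $p_{i,\alpha}$ of supremum one on these polydiscs. The coefficients are at most $AC^N$, where $A$ depends on the $f_l$ and $\lambda_l$ but not on $N$. The forms involve only values on the $U_i^{8\varepsilon}$. Hence
\[
|\lambda_l(T_wp_{i,\alpha})|\le AC^N\rho^{|\alpha|},
\]
with $\rho<1$ depending only on $\varepsilon$ and the $U_i$. For large $D$, the degrees of $D$ distinct monomials have sum at least $cD^{1+1/n}$, where $c>0$ depends only on $n$ and $r$. The Cauchy--Binet formula and Hadamard's inequality give
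\[
|\det\Xi|\le D^D(AC^N)^{2D}\,\rho^{\,cD^{1+1/n}/2}\Big(\sum_{i,\alpha}\rho^{|\alpha|/2}\Big)^D.
\]
Compare the two bounds, take logarithms and divide by $ND$. Since $D^{1/n}=L^{1/n}N$, letting $N\to\infty$ yields $cL^{1/n}\log(1/\rho)\le C$. Thus $L$ is bounded.\hfill$\Box$

\subsection{Linear systems of holomorphic functions}

Call a polydisc {\em rational} if its center and radii are rational. A {\em linear system} consists of unknowns $u_i\in\sO(U_i)$ and equations of the form
\[
\sum_ia_iu_i=b\quad\text{on}\ \ V.
\]
Here the sum is finite, $a_i\in\kk$ and $b\in\sO(V)$. The $U_i$ and $V$ are rational polydiscs, and $V$ is contained in each $U_i$ that occurs. There may be arbitrarily many unknowns and equations. The {\em $\delta$-shrinking} of a system is obtained by replacing each $U_i$ and $V$ with $U_i^\delta$ and $V^\delta$. A system is {\em finitely solvable} if every shrinking of every finite subsystem has a solution.

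The next statement is an analogue of algebraic compactness for modules (\cite{W}). The second half of its proof is the usual reduction to countable systems.

\begin{theorem}\label{compact}
A finitely solvable linear system has a solution.
\end{theorem}
\begin{proof}
Suppose first that the system is countable, and exhaust it by finite subsystems $\Sigma_1\subset\Sigma_2\subset\cdots$. Let $A_j$ be the non-empty affine space of solutions of the $(1/j)$-shrinking of $\Sigma_j$. Let $\|\ \|_j$ be the supremum over the closures of the $U_i^{2/j}$, for the unknowns of $\Sigma_j$. The solution spaces of the corresponding homogeneous systems are invariant, because the $a_i$ are constants.

By Proposition \ref{chain}, the closures of the images of the $A_l$, $l\ge j$, for $\|\ \|_j$ are constant from some index $l(j)$ on. Choose $j_1<j_2<\cdots$ with $j_{k+1}\ge l(j_k)$. We can then pick $x_k\in A_{j_{k+1}}$ successively so that $\|x_{k+1}-x_k\|_{j_k}\le2^{-k}$. Each component of $x_k$ converges locally uniformly on its polydisc, and the limit solves the system.

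In the general case, take by Zorn's lemma a maximal assignment of values to some of the unknowns for which the remaining system is finitely solvable. Suppose that an unknown $u_0$ remains. For a finite subsystem $\Sigma$ of the remaining system and $j\ge1$, let $A(\Sigma,j)\subset\sO(U_0^{1/j})$ be the set of $u_0$-components of solutions of its $(1/j)$-shrinking.

The set $A(\Sigma,j)$ is a coset of a subspace that depends only on $j$ and on the left-hand sides of $\Sigma$. Since $\kk$ is countable, only countably many such subspaces occur. Two sets $A(\Sigma,j)$ and $A(\Sigma',j)$ always meet, by finite solvability. So they are equal if their subspaces are. Hence countably many pairs $(\Sigma,j)$ represent all the sets $A(\Sigma,j)$.

The union of these subsystems has a solution by the first part. Its $u_0$-component restricts to an element of every $A(\Sigma,j)$. Assigning this value to $u_0$ preserves finite solvability, which contradicts maximality. So all unknowns have been assigned, and all equations hold.
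\end{proof}

\noindent{\sc Proof of Theorem \ref{scv}: }
For each rational polydisc $U\Subset X$ and each $s\in\sO(U)$, introduce an unknown $u_s\in\sO(U)$. Impose the equation $\sum a_iu_{s_i}=0$ on $V$ whenever $\sum a_is_i=0$ on $V$ with $a_i\in\kk$. Impose also $u_{f|_U}=\tau(f)|_U$ for $f\in\sO(X)$. A solution of this system defines the required endomorphism. By Theorem \ref{compact}, it suffices to check finite solvability.

A finite subsystem involves polydiscs contained in a pseudoconvex open set $X'\Subset X$, and finitely many global functions $f$. Let $f_1,\dots,f_r$ be a basis of their complex span. The germs of the $f_i$ are linearly independent at every point. Hence, for some $k$, the vectors $(\partial^\alpha f_1,\dots,\partial^\alpha f_r)$, $|\alpha|\le k$, span $\C^r$ at every point of $\overline{X'}$. By Cartan's Theorem B, there are $g_\alpha\in\sO(X')$ such that $P=\sum_{|\alpha|\le k}g_\alpha\partial^\alpha$ satisfies $Pf_i=\tau(f_i)$ for all $i$. Then $u_s=Ps$ solves the subsystem.\hfill$\Box$

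\begin{remark}
The countability of $\kk$ is used only to count the subspaces in the second half of the proof of Theorem \ref{compact}. For $n\ge2$ we have not been able to remove this hypothesis.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} S.A. Amitsur, {\it Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. {\bf 114} (1965), 210--226.
\bibitem{AB} K. Ardakov and O. Ben-Bassat, {\it Bounded linear endomorphisms of rigid analytic functions}, arXiv:1612.01924.
\bibitem{Ar} N. Aronszajn, {\it A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.
\bibitem{Be} I.N. Bernstein, {\it The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.
\bibitem{Ek} P.C. Eklof, {\it Homological algebra and set theory}, Trans. Amer. Math. Soc. {\bf 227} (1977), 207--225.
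\bibitem{Go} K.R. Goodearl, {\it Direct sum properties of quasi-injective modules}, Bull. Amer. Math. Soc. {\bf 82} (1976), 108--110.
\bibitem{Gr} H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.
\bibitem{HIS} N. Honda, T. Izawa and T. Suwa, {\it Sato hyperfunctions via relative Dolbeault cohomology}, J. Math. Soc. Japan {\bf 75} (2023).
\bibitem{I} R. Ishimura, {\it Homomorphismes du faisceau des germes de fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem. Fac. Sci. Kyushu Univ. Ser. A {\bf 32} (1978), 301--312.
\bibitem{KK} M. Kashiwara and T. Kawai, {\it On holonomic systems of microdifferential equations III}, Publ. RIMS Kyoto Univ. {\bf 17} (1981), 813--979.
\bibitem{KS} M. Kashiwara and P. Schapira, {\it Sheaves on Manifolds}, Springer, 1990.
\bibitem{Ke} A.S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.
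\bibitem{KoK} H. Komatsu and T. Kawai, {\it Boundary values of hyperfunction solutions of linear partial differential equations}, Publ. RIMS Kyoto Univ. {\bf 7} (1971), 95--104.
\bibitem{La} M. Laurent, {\it Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque {\bf 198--200} (1991), 209--230.
\bibitem{Ma} B. Malgrange, {\it Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier {\bf 6} (1956), 271--355.
\bibitem{Me} Z. Mebkhout, {\it Une autre \'equivalence de cat\'egories}, Compositio Math. {\bf 51} (1984), 63--88.
\bibitem{MV} R. Meise and D. Vogt, {\it Introduction to Functional Analysis}, Oxford Univ. Press, 1997.
\bibitem{My} J. Mycielski, {\it Independent sets in topological algebras}, Fund. Math. {\bf 55} (1964), 139--147.
\bibitem{Pe} J. Peetre, {\it Rectification \`a l'article ``Une caract\'erisation abstraite des op\'erateurs diff\'erentiels''}, Math. Scand. {\bf 8} (1960), 116--120.
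\bibitem{Pl} A. Pe\l czy\'nski, {\it Projections in certain Banach spaces}, Studia Math. {\bf 19} (1960), 209--228.
\bibitem{PS} F. Prosmans and J.-P. Schneiders, {\it A topological reconstruction theorem for $\mathcal D^\infty$-modules}, Duke Math. J. {\bf 102} (2000), 39--86.
\bibitem{Sa} M. Sato, {\it Theory of hyperfunctions I, II}, J. Fac. Sci. Univ. Tokyo {\bf 8} (1959--1960), 139--193, 387--437.
\bibitem{SKK} M. Sato, T. Kawai and M. Kashiwara, {\it Microfunctions and pseudo-differential equations}, Lecture Notes in Math. {\bf 287}, Springer, 1973, 265--529.
\bibitem{W} R.B. Warfield, Jr., {\it Purity and algebraic compactness for modules}, Pacific J. Math. {\bf 28} (1969), 699--719.
\end{thebibliography}

\end{document}
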